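\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eop}{\hfill$\blacksquare$}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stability of the bowed string at an arbitrary bow position:\\ A return map analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been known since 1953 that a falling friction curve destabilizes the Helmholtz motion of an ideal bowed string, although this is the motion that violinists normally produce. Losses at the ends of the string can restore stability, but the exact analyses of this effect assume that the bow divides the string in a rational ratio. In this study we determine the stability threshold of Raman's model at every irrational bow position. By following disturbances around the closed paths that join slipping phases, we derive a return map and a tridiagonal operator over a rotation of the circle. We then prove that a Helmholtz motion is exponentially stable or nonlinearly unstable according as a spectral radius is below or above one, and we construct stable motions on whole intervals of bow positions. For equal ends the critical friction slope is decided by a one-dimensional recursion. We bound it in closed form, sharply on both sides, and show that it is a strictly decreasing pure jump function of the bow position, with a jump at every rational number. Finally we treat more general motions, and prove that without losses every bounded motion that stays away from the sticking limit is unstable, whether or not it is periodic and wherever the bow is placed.
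\end{abstract}

\section{Introduction}

Observations going back to Helmholtz \citep{helmholtz} show that a well bowed string carries a single corner, which travels between the bridge and the nut. If the bow is at a fraction $\beta$ of the length from the bridge, the string slips for a fraction $\beta$ of each period and sticks to the bow for the rest. Since an acceptable tone depends on this motion, the conditions that sustain it have long been studied in musical acoustics \citep{wg2004}. In \citep{raman}, periodic motions were classified and a model with frequency-independent losses was introduced. In \citep{schelleng}, lower and upper limits on the bow force were derived. Recent simulations with measured parameters and refined friction laws have examined these limits further \citep{beigi,walstijn}.

Whether such a motion survives small disturbances is a separate question. In \citep{friedlander,keller}, the ideal string was reduced to a nonlinear difference equation with two delays. In \citep{friedlander}, its periodic motions at rational bow positions were found to be unstable when there are no losses and friction falls with the slipping speed. In \citep{msw1981}, this instability was traced to subharmonic disturbances that are reflected by the sticking bow and amplified by the slipping bow. In \citep{wc1991,woodhouse1994}, the stabilizing effect of losses was studied by linear analysis and computation. When $\beta=p/q$, the two delays are commensurate and linear stability is an eigenvalue problem of order $q$. For an irrational $\beta$ there is no such reduction. To our knowledge, neither the existence nor the stability threshold of the damped Helmholtz motion has been established in that case. It has therefore also been unknown whether the thresholds at simple fractions describe the neighboring bow positions.

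In this study, we answer these questions for Raman's model. First we observe that the closed paths of disturbances form a chain, in which paths of two lengths follow each other in a Sturmian order. The return map of this chain gives a criterion for the existence of Helmholtz motion and a critical friction slope $k_c(\beta)$. Then we prove that slopes below $k_c(\beta)$ give exponential stability for every $\beta$. Slopes above it give instability for every $\beta$, except possibly for fractions with an odd numerator, where the finite eigenvalue problem remains available. Further, when both ends reflect waves with the factor $-e^{-\delta}$, we show that
\[
\frac{\cosh(\delta/\beta)-\cosh\delta}{\sinh(\delta/\beta)}\leq k_c(\beta)\leq\frac{\cosh(\delta/\beta)-1}{\sinh(\delta/\beta)},
\]
and that $k_c$ decreases only by jumps, one at each rational number. Here we use the trace invariant from the theory of quasicrystals \citep{kkt}. For Sturmian Schr\"odinger operators, the spectrum is known to be continuous at irrational frequencies and to acquire defect states at rational ones \citep{bit,bbt}, and its bands have a hierarchical order \citep{bbl}. Our jumps have the same origin; we prove what is needed for our operator directly.

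The remaining sections proceed from the model to its bifurcations. Section 2 introduces the model and the Helmholtz motion. Section 3 derives the return map and discusses existence. Section 4 gives the stability criterion. Section 5 studies its dependence on the bow position, with examples. Section 6 treats more general motions, and Section 7 concludes.

\section{The bowed string model and its periodic solutions}

We choose units in which the wave speed and the impedance of the string are $1$ and its length is $1/2$, so that its natural period is $1$. The bow acts at $X=\beta/2$, where $0<\beta<1$, and moves with a constant speed $V>0$. Table \ref{tab} lists the main symbols.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
$\beta$, $V$ & Relative position and speed of the bow\\\hline
$\la_1$, $\la_2$ & Reflection factors at the bridge and the nut\\\hline
$a(t)$, $b(t)$ & Velocity waves reaching the bow from the bridge and the nut\\\hline
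$y(t)$, $2g(t)$ & Slipping speed and friction force\\\hline
$f$, $\mu$, $k$ & Friction curve, sticking limit $f(0)$, and slope $-f'$\\\hline
$S$, $U$, $n$ & Slipping phases, their return map, and the gap, see (\ref{gap})\\\hline
$J^+$, $J^-$ & Tridiagonal operators defined in (\ref{J})\\\hline
$k_c(\beta)$ & Critical slope defined in (\ref{kc})\\\hline
$\delta$, $\kappa_n$, $D$ & Constants for equal ends defined in (\ref{equal})\\\hline
\end{tabular}
\caption{Main symbols}\label{tab}
\end{table}

\subsection{Raman's model}

The displacement $\xi(X,t)$ is continuous and solves $\xi_{tt}=\xi_{XX}$ on both sides of the bow, where $\xi_X$ jumps by $-2g(t)$. The ends are dashpots, which reflect the velocity waves $(\xi_t\pm\xi_X)/2$ with the factors $-\la_1$ and $-\la_2$. Here $0<\la_i\leq1$, and $\la_i=1$ is a rigid end. If $a(t)$ and $b(t)$ are the waves that reach the bow, the string moves there with velocity $a+b+g$. In terms of the slipping speed $y=V-\xi_t(\beta/2,t)$, the model is \citep{friedlander,keller,mw1979}
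\begin{subequations}\label{model}
\begin{align}
a(t+\beta)&=\la_1\,(a(t)+y(t)-V),\label{modela}\\
b(t+1-\beta)&=\la_2\,(b(t)+y(t)-V),\\
y(t)+g(t)&=h(t)\equiv V-a(t)-b(t).\label{modelh}
\end{align}
\end{subequations}
The friction law is $|g|\leq\mu$ if $y=0$, and $g=\operatorname{sgn}(y)f(|y|)$ otherwise. We assume that
\[
f\in C^1[0,\infty),\qquad f(0)=\mu,\qquad f>0,\qquad -1<f'<0 .
\]
Then (\ref{modelh}) determines $y$ and $g$ as continuous functions of $h$. The string sticks if $|h|\leq\mu$ and slips if $|h|>\mu$. At slipping times we write $k(t)=-f'(|y(t)|)$.

The initial data are $a$ on $[0,\beta)$ and $b$ on $[0,1-\beta)$. We take them bounded and right-continuous, so that suprema and essential suprema agree. They determine a unique right-continuous solution for all $t\geq0$, which we call a motion. Their supremum norm is equivalent to that of the initial velocity and slope of the string.

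\subsection{Helmholtz motion and the stability problem}

A motion is {\em regular} if it is bounded and $\inf_t\big||h(t)|-\mu\big|>0$. Thus release and capture are caused by the arrival of corners. A {\em Helmholtz motion} is a regular motion of period $1$ with $y>0$ when the phase $t \bmod 1$ lies in $S=[0,\beta)$, and $y=0$ otherwise. For $\la_1=\la_2=1$ the classical example has $y=V/\beta$ on $S$ and $g\equiv f(V/\beta)$. With losses, the slipping speed generally varies with the phase.

Let $\tilde a,\tilde b,\tilde y,\tilde g$ denote the differences between another motion and a given one, and let $\eta$ be the supremum of $|\tilde a|$ and $|\tilde b|$ on the initial intervals. The given motion is {\em stable} if $\sup_{t\geq 0}(|\tilde a|+|\tilde b|)\to0$ as $\eta\to0$, and {\em unstable} otherwise. It is {\em exponentially stable} if there are $C,\sigma>0$ such that $|\tilde a(t)|+|\tilde b(t)|\leq C\eta e^{-\sigma t}$ whenever $\eta$ is small. All three notions refer to the nonlinear model.

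\section{A return map for circulating disturbances}

In Sections 3 to 5 we assume that there is some loss, that is, $\la_1\la_2<1$.

\subsection{Derivation of the return map}

As long as a motion is close to a regular one, the two stick and slip at the same times. During slipping $\tilde g=-\hat k\tilde y$, where $\hat k(t)\in(0,1)$ is a secant slope of the friction curve. Hence (\ref{model}) gives the exact relations
\begin{equation}\label{pert}
\begin{array}{lll}
\tilde a(t+\beta)=\la_1\tilde a(t),&\tilde b(t+1-\beta)=\la_2\tilde b(t)&\mbox{(sticking)},\\[3pt]
\tilde a(t+\beta)=-\la_1(\tilde b+\tilde g)(t),&\tilde b(t+1-\beta)=-\la_2(\tilde a+\tilde g)(t)&\mbox{(slipping)},
\end{array}
\end{equation}
where $\tilde g=\hat k(\tilde a+\tilde b)/(1-\hat k)$ in the second line. Moreover $\hat k(t)\to k(t)$, uniformly in $t$, as $\tilde a(t),\tilde b(t)\to0$.

We use the slipping phases as a Poincar\'e section, and follow a disturbance along the paths described in \citep{msw1981}.
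\begin{enumerate}
\item A disturbance that leaves for the bridge at a phase $\theta\in S$ returns at the phases $\theta+\beta,\theta+2\beta,\dots$. The bow reflects it until the phase is again in $S$. This takes $n$ trips and ends at the phase $U\theta$, where
\begin{equation}\label{gap}
n=n(\theta)=\lceil(1-\theta)/\beta\rceil,\qquad U\theta=\theta+n\beta-1 .
\end{equation}
The map $U$ is a rotation of $S$. We call $n$ the gap; it equals $\lfloor1/\beta\rfloor$ or $\lceil1/\beta\rceil$.
\item At $U\theta$ the disturbance passes the bow. Each trip to the nut lowers the phase by $\beta$, so after $n$ more trips it is back at $\theta$. The losses on this closed path multiply it by $r=(\la_1\la_2)^n$.
\item At each passage the change $\tilde g$ in the friction force amplifies the disturbance, and sends a part of it into the neighboring closed path.
\end{enumerate}
Let $n_-$ and $r_-$ be the values of $n$ and $r$ at $U^{-1}\theta$. At a time $t$ with phase $\theta\in S$ we obtain the return map
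\begin{equation}\label{return}
\tilde a(t+n\beta)=-\la_1^{n}\,\frac{\hat k\tilde a+\tilde b}{1-\hat k}(t),\qquad
\tilde b(t+n_-(1-\beta))=-\la_2^{n_-}\,\frac{\tilde a+\hat k\tilde b}{1-\hat k}(t).
\end{equation}

Next we compute the response of the chain of paths to a given periodic force. We need it both with the minus signs in (\ref{pert}) and without them. For a bounded function $\phi$ on $S$, we look for $1$-periodic functions $A,B$ with
\begin{equation}\label{resp}
\begin{array}{lll}
A(\theta+\beta)=\la_1A(\theta),&B(\theta-\beta)=\la_2B(\theta),&\theta\notin S,\\[3pt]
A(\theta+\beta)=\pm\la_1(B+\phi)(\theta),&B(\theta-\beta)=\pm\la_2(A+\phi)(\theta),&\theta\in S.
\end{array}
\end{equation}
On each closed path these equations reduce to $A(U\theta)=\pm\la_1^n(B+\phi)(\theta)$ and $B(\theta)=\pm\la_2^n(A+\phi)(U\theta)$. Since $r<1$, there is a unique solution, and
\begin{equation}\label{AB}
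A(U\theta)=\frac{\pm\la_1^n\phi(\theta)+r\phi(U\theta)}{1-r},\qquad
B(\theta)=\frac{\pm\la_2^n\phi(U\theta)+r\phi(\theta)}{1-r}.
\end{equation}
Therefore $A+B+\phi=J^\pm\phi$ on $S$, where
\begin{equation}\label{J}
J^\pm\phi(\theta)=\Big(1+\frac{r_-}{1-r_-}+\frac r{1-r}\Big)\phi(\theta)
\pm\frac{\la_1^{n_-}}{1-r_-}\phi(U^{-1}\theta)\pm\frac{\la_2^{n}}{1-r}\phi(U\theta).
\end{equation}
This calculation holds for any positive $\la_1,\la_2$ with $\la_1\la_2<1$. With $\rho$ denoting the spectral radius on the bounded functions on $S$, we define the critical slope
\begin{equation}\label{kc}
k_c(\beta)=1/\rho(J^+).
\end{equation}

For {\em equal ends} we use the notation
\begin{equation}\label{equal}
\la_1=\la_2=\la=e^{-\delta},\qquad \kappa_n=\tanh(n\delta/2),\qquad D=1/\kappa_1 .
\end{equation}
Then the row sums are
\begin{equation}\label{rows}
J^-1=\tfrac12(\kappa_{n_-}+\kappa_n),\qquad J^+1=\tfrac12(\kappa_{n_-}^{-1}+\kappa_n^{-1}).
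\end{equation}
In particular $k_c(1/N)=\kappa_N$, and $\kappa_N\leq k_c(\beta)\leq\kappa_{N+1}$ for $\beta\in[\frac1{N+1},\frac1N]$.

\subsection{Existence of Helmholtz motion}

Suppose that a $1$-periodic solution of (\ref{model}) has $y=0$ outside $S$ and a prescribed $g$ on $S$. Then $(a,b)$ solves (\ref{resp}) with the minus sign and $\phi=g$, apart from additional terms $-\la_iV$ in the first line. So $(a,b)$ is uniquely determined by $g$, and
\begin{equation}\label{y0}
y=y^0-J^-g\quad\mbox{on }S,
\end{equation}
where $y^0$ is the step function obtained for $g=0$. For equal ends, the constants $a=b=-\la V/(1-\la)$ and $g=DV$ give $y=0$, so that $y=J^-(DV-g)$.

Let $Y\subset(0,\infty)$ be a compact interval, and let $f_Y$ be the continuous function that equals $f$ on $Y$ and is constant on each side of $Y$. We have the following theorem.

\begin{theorem}\label{thm:exist}
Let $\beta\in(0,1)$ and $\max_Y(-f')<k_c(\beta)$. Then the iteration $y\mapsto y^0-J^-f_Y(y)$ converges uniformly to its unique bounded fixed point $y^*$. A Helmholtz motion with slipping speeds in $Y$ exists if and only if $y^*$ takes its values in $Y$ and the waves determined by $g=f(y^*)$ satisfy $\sup_{\theta\notin S}|V-a-b|<\mu$. It is then unique.
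\end{theorem}
{\em Proof}. Let $\bar k=\max_Y(-f')$. The $m$th iterates of $y$ and $y'$ differ by at most $(\bar kJ^+)^m|y-y'|$. Since $\rho(\bar kJ^+)<1$, some iterate is a contraction. The iteration preserves right-continuity, so $y^*$ is right-continuous. By (\ref{y0}), a Helmholtz motion with slipping speeds in $Y$ has $y=y^*$, and the two conditions are necessary. Conversely, they give a solution of (\ref{model}) and the friction law. It is regular, because $h\geq\min Y+f(\min Y)>\mu$ on $S$. \eop

\medskip
The two conditions can be checked for a whole interval of bow positions at once. The next corollary is proved in Appendix B.

\begin{corollary}\label{cor:exist}
Consider equal ends with $DV>\mu$. Let $N\geq1$ be an integer and $\frac1{2N+1}<\zeta<1$. Let $\bar y>0$ solve $\bar y=\frac12(\kappa_N+\kappa_{N+1})(DV-f(\bar y))$, and put $Y=[(1-\zeta)\bar y,(1+\zeta)\bar y]$. If
\begin{align}
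\max_Y(-f')&\leq\kappa_N\Big(1-\frac1{(2N+1)\zeta}\Big),\label{c1}\\
DV-f(\min Y)&>(DV-\mu)\cosh\frac{(N+1)\delta}2,\label{c2}
\end{align}
then for every $\beta<1$ in $[\frac1{N+1},\frac1N]$ there is a unique Helmholtz motion with slipping speeds in $Y$.
\end{corollary}

For small $\delta$, (\ref{c2}) reads approximately $\mu-f(\min Y)>\delta V(N+1)^2/4$. This is the $\beta^{-2}$ law for the minimum bow force found in \citep{raman,schelleng}.

\section{Stability of Helmholtz motion}

For a Helmholtz motion, let $K$ denote multiplication by $k(\theta)$ on $S$. All coefficients of the return map (\ref{return}) are negative. So disturbances grow fastest when their signs alternate along the chain. This suggests that $J^+K$ decides stability, provided that the signs can alternate consistently. They can for irrational $\beta$, where the chain is infinite. For $\beta=p/q$ in lowest terms the chain closes after $p$ paths, and we have to set aside
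\[
\mathcal O=\{p/q\in(0,1)\mbox{ in lowest terms}: p\mbox{ is odd}\}\setminus\{1/N: N\mbox{ is even}\}.
\]

\subsection{A sufficient condition for stability}

\begin{theorem}\label{thm:stable}
For every $\beta\in(0,1)$, a Helmholtz motion with $\rho(J^+K)<1$ is exponentially stable.
\end{theorem}
{\em Proof}. Let $J_\sigma$ be the operator $J^+$ with $\la_1,\la_2$ replaced by $\la_1e^{\sigma\beta},\la_2e^{\sigma(1-\beta)}$. The spectral radius is upper semicontinuous, so $\rho(J_\sigma(K+\ep))<1$ for some small $\sigma,\ep>0$. Put
\[
z=\sum_{m\geq0}(J_\sigma(K+\ep))^m1,\qquad\phi=(k+\ep)z .
\]
Let $A,B$ solve (\ref{resp}) for this $\phi$, with the plus sign and the modified factors. They are bounded above and below by positive constants. On $S$ we have $A+B+\phi=J_\sigma\phi\leq z$, and hence
\begin{equation}\label{super}
(k+\ep)(A+B+\phi)\leq\phi .
\end{equation}
Choose $\ep_0>0$ such that (\ref{pert}) holds with $\hat k\leq k+\ep$ whenever $|\tilde a(t)|,|\tilde b(t)|\leq\ep_0$. We claim that
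\[
|\tilde a(t)|\leq C\eta e^{-\sigma t}A(t),\qquad|\tilde b(t)|\leq C\eta e^{-\sigma t}B(t).
\]
Fix $C$, independent of $\eta$, so that this holds on the initial intervals. Take $\eta$ so small that the right-hand sides never exceed $\ep_0$. If both bounds hold at a slipping time $t$, then (\ref{super}) gives $|\tilde g(t)|\leq C\eta e^{-\sigma t}\phi(t)$. Comparing (\ref{pert}) with (\ref{resp}), we see that the two bounds at any time $t$ imply the first at $t+\beta$ and the second at $t+1-\beta$. The claim follows by induction. \eop

\subsection{Instability beyond the threshold}

When $\beta$ is irrational, the phases on a chain are dense, and no continuous disturbance alternates along the whole chain. However, the state at a given time depends on only finitely many initial values, and it is enough to choose the signs there.

\begin{theorem}\label{thm:unstable}
For every $\beta\notin\mathcal O$, and in particular for every irrational $\beta$, a Helmholtz motion with $\rho(J^+K)>1$ is unstable. This remains true if $\tilde a$ and $\tilde b$ are required to be smooth on the initial intervals.
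\end{theorem}
{\em Proof}. Choose $\ep\in(0,1)$ with $(1-\ep)^2\rho(J^+K)>1$, and put $k'=(1-\ep)k$. Let $a',b'$ solve the linear system obtained from (\ref{pert}) by dropping the two minus signs and replacing $\hat k$ by $k'$, with initial data equal to $1$. This solution is positive, and it is bounded away from zero on $[0,1)$.

First we show that it is unbounded. Suppose not. For $\sigma>0$ define the bounded $1$-periodic functions
\[
A(\theta)=\sum_{t\geq0,\ t-\theta\in\mathbb Z}e^{-\sigma t}a'(t),\qquad
B(\theta)=\sum_{t\geq0,\ t-\theta\in\mathbb Z}e^{-\sigma t}b'(t).
\]
On $S$ put $z=(A+B)/(1-k')$ and $\phi=k'z$. Then (\ref{resp}) holds with the plus sign, with the factors $\la_1e^{-\sigma\beta}$ and $\la_2e^{-\sigma(1-\beta)}$, and with $\geq$ in place of equality; the excess comes from the initial data. Substitution gives (\ref{AB}) with $\geq$. Thus $z=A+B+\phi\geq J_{-\sigma}\phi$. For small $\sigma$ every coefficient of $J_{-\sigma}$ is at least $1-\ep$ times that of $J^+$. So $(1-\ep)^2J^+Kz\leq z$. As $z$ is bounded above and away from zero, this implies $(1-\ep)^2\rho(J^+K)\leq1$, a contradiction.

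Next, since $\inf_Sk>0$, there is $\ep_0>0$ such that (\ref{pert}) holds with $\hat k\geq k'$ whenever $|\tilde a(t)|,|\tilde b(t)|\leq\ep_0$. Given $\eta>0$, choose $T$ with $\eta\max\{a'(T),b'(T)\}>\ep_0$. The waves at time $T$ depend only on those at the finitely many times
\begin{equation}\label{cone}
\mathcal T=\{T-m\beta-l(1-\beta)\geq0:\ m,l=0,1,2,\dots\}.
\end{equation}
To each slipping time $t\in T+\mathbb Z+\beta\mathbb Z$ we assign a sign $s(t)=\pm1$ such that
\[
s(t+n\beta)=s(t+n_-(1-\beta))=-s(t).
\]
The phases of these times form one orbit of $U$. It is infinite for irrational $\beta$, and has $p$ elements for $\beta=p/q$. If it is infinite or $p$ is even, we let $s$ alternate along it. If $\beta=1/N$ with $N$ even, the two delays are $1$ and $N-1$, and we take $s(t)=(-1)^{\lfloor t\rfloor}$. Let $s_a(t)$ be the sign of the first slipping time among $t,t+\beta,\dots$, and $s_b(t)$ that of the first slipping time among $t,t+1-\beta,\dots$.

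Finally, choose smooth initial differences of size $\eta$ with $\tilde a=\eta s_a$ on $\mathcal T\cap[0,\beta)$ and $\tilde b=\eta s_b$ on $\mathcal T\cap[0,1-\beta)$. Suppose that $|\tilde a|,|\tilde b|\leq\ep_0$ on $\mathcal T$. Then $s_a\tilde a$ and $s_b\tilde b$ satisfy (\ref{pert}) on $\mathcal T$ without the minus signs, and with $\hat k\geq k'$. By induction, $s_a\tilde a\geq\eta a'$ and $s_b\tilde b\geq\eta b'$ on $\mathcal T$. This contradicts the choice of $T$. So the difference exceeds $\ep_0$, however small $\eta$ is. \eop

\medskip
The spectral radius of a positive operator is monotone in its coefficients. Thus the two theorems give the following corollary.

\begin{corollary}\label{cor:kc}
A Helmholtz motion is exponentially stable if $\sup_Sk<k_c(\beta)$. This applies to the motions in Theorem \ref{thm:exist} and Corollary \ref{cor:exist}. It is unstable if $\inf_Sk>k_c(\beta)$ and $\beta\notin\mathcal O$.
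\end{corollary}

So $k_c(\beta)$ is the exact threshold when $\beta\notin\mathcal O$ and the friction curve is straight over the range of slipping speeds. We make no claim when $\rho(J^+K)=1$.

As an example, take $\la_1=\la_2=0.98$, $V=1$ and $f(y)=2+2e^{-y/3}$, so that $D=99$ and $\mu=4$. For $N=10$ and $\zeta=0.1$ we find $\bar y\approx10.24$. After rounding, (\ref{c1}) reads $0.031\leq0.053$, and (\ref{c2}) reads $96.9>95.6$. Hence this string has an exponentially stable Helmholtz motion at every $\beta\in[\frac1{11},\frac1{10}]$.

\section{Bifurcation with respect to the bow position}

In this section the ends are equal unless stated otherwise. Then the spectral problem can be replaced by a scalar recursion along the chain. Its variable is $x=A/(A+\phi)$, the ratio of the wave that arrives from the bridge side to the wave that leaves for it. For $0<k<1$ define
\begin{equation}\label{R}
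R_n(x)=\la^{2n}\Big(1+k+\frac{k^2}{1-k-x}\Big)\quad\mbox{for }x<1-k,
\end{equation}
and $R_n(x)=\infty$ for $1-k\leq x\leq\infty$. Fix any $\theta\in S$, and call $n_j=n(U^j\theta)$, $j\in\mathbb Z$, the gap sequence. The results of this section are proved in Appendix C.

\begin{lemma}\label{lem:R}
For $0<k<1$ the following are equivalent: (a) $k\leq k_c(\beta)$; (b) there is a real sequence $(x_j)_{j\in\mathbb Z}$ with $R_{n_j}(x_j)\leq x_{j+1}$ for all $j$; (c) the orbit $x_0=0$, $x_{j+1}=R_{n_j}(x_j)$ is finite for all $j\geq0$.
\end{lemma}

The maps $R_n$ are increasing, so they can be compared along the Farey tree of bow positions. This leads to the following description of the threshold.

\begin{theorem}\label{thm:stair}
For every $\delta>0$ the critical slope has the following properties.
\begin{enumerate}
\item[(i)] For all $\beta\in(0,1)$,
\begin{equation}\label{bounds}
\frac{\cosh(\delta/\beta)-\cosh\delta}{\sinh(\delta/\beta)}\leq k_c(\beta)\leq\frac{\cosh(\delta/\beta)-1}{\sinh(\delta/\beta)}=\tanh\frac\delta{2\beta}.
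\end{equation}
\item[(ii)] The function $k_c$ is strictly decreasing and left-continuous. It is continuous at every irrational number and jumps at every rational number.
\item[(iii)] Both bounds are sharp. For every integer $N\geq2$,
\begin{equation}\label{jumpN}
k_c(1/N)=\kappa_N,\qquad
\lim_{\beta\downarrow1/N}k_c(\beta)=\kappa_N^+\equiv\frac{\cosh N\delta-\cosh\delta}{\sinh N\delta}.
\end{equation}
\item[(iv)] The range of $k_c$ has Lebesgue measure zero. Equivalently, for $\beta_1<\beta_2$,
\[
k_c(\beta_1)-k_c(\beta_2)=\sum_{\beta\in\mathbb Q\cap[\beta_1,\beta_2)}\big(k_c(\beta)-k_c(\beta+)\big).
\]
\end{enumerate}
\end{theorem}

The two sides of (\ref{bounds}) differ by at most $\beta^2$ times the upper bound. So they give the threshold to within one percent for $\beta\leq0.1$.

Now fix a slope $k\in(\kappa_1,1)$ and use $\beta$ as the bifurcation parameter. By Theorem \ref{thm:stair} there is a unique $\beta_*(k)\in(0,1)$ with $k_c>k$ to its left and $k_c<k$ to its right. Helmholtz motions with constant slope $k$ are stable for $\beta<\beta_*$, and unstable for $\beta>\beta_*$ outside $\mathcal O$. The function $\beta_*$ is a devil's staircase: it is continuous and monotone, and it is rational for almost every $k$.

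The threshold for unequal ends can be compared with that for equal ends.

\begin{corollary}\label{cor:unequal}
Let $\la_1\la_2=e^{-2\delta}$ and $\nu=\frac12|\ln(\la_1/\la_2)|$, and let $k_c^=$ be the critical slope for equal ends with this $\delta$. Then
\[
k_c^=(\beta)/\cosh(\lceil1/\beta\rceil\nu)\leq k_c(\beta)\leq k_c^=(\beta).
\]
\end{corollary}

Theorem \ref{thm:exist} says nothing about existence above the threshold. The next theorem shows that unstable Helmholtz motions do exist, and that the jump in (\ref{jumpN}) separates actual stable and unstable motions.

\begin{theorem}\label{thm:jump}
Let $N\geq2$ and $DV>\mu$, and let $\bar y$ solve $\bar y=\kappa_N(DV-f(\bar y))$. Let $Y\subset(0,\infty)$ be a compact interval with $[\bar y-V,\bar y+V]$ in its interior. Suppose that $-f'$ equals a constant $k\in(\kappa_N^+,\kappa_N)$ on $Y$, and that
\[
DV-f(\min Y)>(DV-\mu)\cosh(N\delta/2).
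\]
Then for some $\ep>0$ there is a Helmholtz motion with slipping speeds in $Y$ at every $\beta\in[\frac1N,\frac1N+\ep)$. It is exponentially stable at $\beta=1/N$, and unstable at every other $\beta\notin\mathcal O$ in this interval.
\end{theorem}

We illustrate these results with two examples for $\la=0.98$.
\begin{enumerate}
\item If $1/\beta=10+(\sqrt5-1)/2$, the gaps $10$ and $11$ follow the Fibonacci order. From (\ref{bounds}), $0.1058<k_c<0.1069$.
\item For $N=10$ we have $\kappa_N^+\approx0.09967$ and $\kappa_N\approx0.10067$, so $\beta_*(0.1)=1/10$ exactly. Take $V=1$, $\mu=4$, and $f(y)=3-0.1y$ on $Y=[8.5,11]$. Then $\bar y\approx9.76$, and the last hypothesis of Theorem \ref{thm:jump} reads $96.85>95.49$ after rounding. The Helmholtz motion is stable at $\beta=1/10$. It still exists at every slightly larger irrational $\beta$, but is unstable there.
\end{enumerate}

\section{Application to more general motions}

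The preceding arguments depend little on the shape of the slipping set. In this section we first allow several slips in a period, and then drop periodicity.

\subsection{Motions with several slips in a period}

Motions of this kind include the higher types in \citep{raman}. Let $\beta$ be irrational and $\la_1\la_2<1$. Consider any regular motion of period $1$ whose set $S$ of slipping phases is not empty. By right-continuity $S$ contains an interval. So every phase reaches $S$ in a bounded number of steps $\beta$, and also of steps $-\beta$. Let $n$ and $U$ be the first return time and the first return map of the rotation by $\beta$ to $S$, and define $J^+$ by (\ref{J}). The proofs in Section 4 use only this boundedness and, for the signs, the fact that the orbits of $U$ are infinite. Thus we have the following theorem.

\begin{theorem}
Every such motion is exponentially stable if $\rho(J^+K)<1$, and unstable if $\rho(J^+K)>1$.
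\end{theorem}

\subsection{Aperiodic motions and the lossless string}

Without periodicity we can still follow the volume of a set of disturbances. Slipping expands it, and the ends contract it. We set $k(t)=0$ at sticking times and allow $\la_1\la_2=1$. The following theorem is proved in Appendix D.

\begin{theorem}\label{thm:volume}
For every $\beta\in(0,1)$, a stable regular motion satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\ln\frac{1+k(t)}{1-k(t)}\,dt\leq\ln\frac1{\la_1\la_2}.
\]
\end{theorem}

In particular, if $\la_1\la_2=e^{-2\delta}$, a Helmholtz motion with $\inf_Sk>\tanh(\delta/\beta)$ is unstable even for $\beta\in\mathcal O$. We also obtain an extension of the instability found in \citep{friedlander}.

\begin{corollary}
If $\la_1=\la_2=1$, then every regular motion is unstable, for every $\beta\in(0,1)$.\footnote{The perturbations in Appendix D are prescribed at finitely many points only. So they can also be chosen to leave the displacements of the two rigid ends unchanged.}
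\end{corollary}
{\em Proof}. Since $a$ is bounded, (\ref{modela}) shows that the time average of $y$ tends to $V$. Hence the slipping times have lower density at least $V/\sup|y|>0$. At these times $k$ is bounded away from zero. So the left-hand side in Theorem \ref{thm:volume} is positive, while the right-hand side is zero. \eop

\section{Conclusion}

In this study, we analyzed Raman's model of the bowed string without assuming that its two delays are commensurate. Disturbances circulate on closed paths, which are coupled at the slipping phases. From the return map of this chain we obtained an existence criterion for Helmholtz motion, and a stability criterion that is sharp at all irrational bow positions. We further showed that the criterion extends to motions with several slips, and that a lossless string has no stable regular motion.

For equal ends, the analysis gives three insights: (i) the largest friction slope that a Helmholtz motion tolerates at an irrational position is $\tanh(\delta/2\beta)$, up to a relative error of $\beta^2$; (ii) the threshold at a simple fraction overestimates that at slightly larger bow positions, since a single shorter path is enough to trap a growing disturbance; and (iii) the entire decrease of $k_c$ comes from such jumps.

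Some questions remain. For $\beta\in\mathcal O$ we have not shown that our sufficient condition is necessary, and the exact answer there is left to the finite eigenvalue problem. Our results concern the supremum norm and friction curves with $f'>-1$; steeper curves require a hysteresis rule \citep{mw1979}. It would also be interesting to know how much of the staircase survives when frequency-dependent losses round the corner, and which motions appear beyond the threshold.

\section*{Appendix A. Some standard facts}

Facts (A1) and (A2) are basic properties of mechanical and Christoffel words \citep{lothaire,blrs}. They apply because
\[
n_j=\lceil(j+1-\theta)/\beta\rceil-\lceil(j-\theta)/\beta\rceil .
\]
For (A3) see \citep[Section 2.3 and Chapter 7]{teschl}. Fact (A4) is Fricke's identity.
\begin{enumerate}
\item[(A1)] For a given $\beta$, all gap sequences have mean $1/\beta$ and contain the same finite words. Each of these words occurs at positive indices. Each also occurs for all $\beta'$ near $\beta$, as one sees by choosing $\theta$ so that none of the finitely many arguments of the ceiling function is an integer.
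\item[(A2)] Fix $N\geq1$. Start with the pair of one-letter words $(u,v)=(N,N+1)$, and let each pair $(u,v)$ generate $(u,uv)$ and $(uv,v)$. For a word $w$ in this tree, with $p$ letters of sum $q$, put $\beta_w=p/q$. Then $\beta_v<\beta_{uv}<\beta_u$. The intervals $[\beta_v,\beta_u]$ of one generation tile $[\frac1{N+1},\frac1N]$, and every rational number in this interval is some $\beta_w$. The gap sequence at $\beta_w$ is the periodic repetition of $w$. For $\beta\in[\beta_v,\beta_u]$ it is a concatenation of copies of $u$ and $v$.
\item[(A3)] Let $J$ be a bounded symmetric tridiagonal matrix on $\ell^2(\mathbb Z)$ with positive entries on its three diagonals. Then $\|J\|\leq E$ if and only if $J\phi=E\phi$ has a positive, possibly unbounded, solution. If $J$ has period $p$, let $\Delta(E)$ be the trace of the shift by $p$ on the two-dimensional space of solutions. Then $\Delta-2$ is a polynomial of degree $p$ with a positive leading coefficient and only real roots, of which the largest is $\|J\|$.
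\item[(A4)] For $P,Q\in SL_2(\mathbb R)$,
\[
(\tr P)^2+(\tr Q)^2+(\tr PQ)^2-\tr P\,\tr Q\,\tr PQ-4=\tr(PQP^{-1}Q^{-1})-2.
\]
This quantity is unchanged when $P$ or $Q$ is replaced by $QP$.
\end{enumerate}

\section*{Appendix B. Proof of Corollary \ref{cor:exist}}

We first bound the force during sticking. Consider the periodic waves determined by $g=f(y)$ on $S$, where $y$ takes values in $Y$, and put $g=V-a-b$ outside $S$. Let $A$ and $B$ be the deviations of $a$ and $b$ from $-\la V/(1-\la)$. They solve (\ref{resp}) with the minus sign and $\phi=g-DV$. For $\theta\in S$ and $0\leq i\leq n$ this gives
\[
DV-g(\theta+i\beta)=-\la^i(B+\phi)(\theta)-\la^{n-i}(A+\phi)(U\theta).
\]
For $i=0$ and $i=n$ we have used the two relations before (\ref{AB}). Hence $G_i=DV-g(\theta+i\beta)$ satisfies
\[
G_i=\frac{G_0\sinh(n-i)\delta+G_n\sinh i\delta}{\sinh n\delta}.
\]
The two weights are nonnegative, and their sum lies between $1/\cosh(n\delta/2)$ and $1$. Also $0<DV-f(\min Y)\leq G_0,G_n\leq DV$. Therefore
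\begin{equation}\label{stick}
0\leq g(\theta+i\beta)\leq DV-\frac{DV-f(\min Y)}{\cosh(n\delta/2)}.
\end{equation}

Now let $\bar\kappa=(\kappa_N+\kappa_{N+1})/2$. The number $\bar y$ exists and is unique, since $y+\bar\kappa f(y)$ increases from $\bar\kappa\mu<\bar\kappa DV$ to infinity. By concavity of $\tanh$ we have $\kappa_{N+1}/\kappa_N\leq(N+1)/N$. So (\ref{rows}) gives $|J^-1-\bar\kappa|\leq\bar\kappa/(2N+1)$, and it shows that $J^-$ has norm at most $1/\kappa_N$ on bounded functions. If $y$ takes values in $Y$, then by (\ref{c1})
\begin{align*}
|J^-(DV-f(y))-\bar y|&\leq|J^-1-\bar\kappa|\,\frac{\bar y}{\bar\kappa}+|J^-(f(\bar y)-f(y))|\\
&\leq\frac{\bar y}{2N+1}+\Big(1-\frac1{(2N+1)\zeta}\Big)\zeta\bar y=\zeta\bar y .
\end{align*}
Theorem \ref{thm:exist} applies, because $\max_Y(-f')<\kappa_N\leq k_c(\beta)$. Its iteration preserves the functions with values in $Y$, so $y^*$ is one of them. The sticking condition follows from (\ref{stick}) and (\ref{c2}). \eop

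\section*{Appendix C. Proofs of the results in Section 5}

Along an orbit $U^j\theta$, $j\in\mathbb Z$, the operator $J^+$ is a tridiagonal matrix $J$ determined by the gap sequence. By (A1), the supremum of the row sums of $J^m$ is the same for all orbits, and so it equals the norm of $(J^+)^m$. Each row and column of $J^m$ has at most $2m+1$ nonzero entries. Hence its norms on $\ell^\infty$ and $\ell^2$ differ by a factor of at most $2m+1$. Thus $\rho(J^+)$ is the spectral radius of $J$ on $\ell^2(\mathbb Z)$.

For equal ends $J$ is symmetric. We write $E(\beta)=\|J\|=1/k_c(\beta)$, and we also allow $\beta=1$, where all gaps are $1$. The spectral parameter is $E=1/k>1$.

\medskip\noindent{\em Proof of Lemma \ref{lem:R}}.
Given a sequence $\phi_j$, define $A_j,B_j$ by (\ref{AB}) with the plus sign, and put $L_j=A_j+\phi_j$. Equivalently, $A_{j+1}=\la^{n_j}(B_j+\phi_j)$ and $B_j=\la^{n_j}L_{j+1}$. The equation $J\phi=E\phi$ says that $A_j+B_j+\phi_j=E\phi_j$, which gives
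\begin{equation}\label{M}
\begin{pmatrix}A_{j+1}\\L_{j+1}\end{pmatrix}=M_{n_j}\begin{pmatrix}A_j\\L_j\end{pmatrix},\qquad
M_n=\begin{pmatrix}\la^n&0\\0&\la^{-n}\end{pmatrix}\begin{pmatrix}-E-1&E\\-E&E-1\end{pmatrix}.
\end{equation}
Conversely, a solution of (\ref{M}) gives the solution $\phi=L-A$ of $J\phi=E\phi$, and this correspondence is one-to-one. We have $\det M_n=1$. If $x_j=A_j/L_j$, then
\begin{equation}\label{L}
L_{j+1}=\la^{-n_j}E\,(1-k-x_j)L_j,
\end{equation}
and $x_{j+1}=R_{n_j}(x_j)$ whenever $x_j<1-k$.

If (a) holds, (A3) provides a positive $\phi$. Then all $A_j$ and $L_j$ are positive. So $x_j<1-k$ by (\ref{L}), and (b) holds. If (b) holds, then all $x_j$ are positive, and (c) follows because the maps are increasing.

Suppose that (c) holds. By (A1) and monotonicity, the orbit started from $0$ at any index $-m$ is finite. Its value at the index $j$ increases with $m$ to a limit $x_j\leq1-k$. Equality is impossible, since the values at $j+1$ would then be unbounded. So $(x_j)$ is a finite orbit on $\mathbb Z$. Define $L_j>0$ by (\ref{L}) with $L_0=1$, and put $A_j=x_jL_j$. Then $\phi_j=(1-x_j)L_j$ is a positive solution, and (a) follows from (A3). \eop

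\medskip\noindent{\em Proof of Theorem \ref{thm:stair}}.

\smallskip\noindent{\em Step 1: The bounds.}
Let $\alpha=1/\beta>1$. Test $J$ on the indicator functions of long intervals. By (\ref{rows}), $\|J\|$ is at least the mean of $\coth(n_j\delta/2)$. By convexity this is at least $\coth(\alpha\delta/2)$, which proves the upper bound.

Let $k\in(0,1)$ be the left-hand side of (\ref{bounds}), and define $R_\alpha$ by (\ref{R}) with $n=\alpha$. For $x<1-k$, the inequality $R_\alpha(x)\leq x$ is equivalent to
\[
x^2-2\la^\alpha(\cosh\alpha\delta-k\sinh\alpha\delta)\,x+\la^{2\alpha}\leq0 .
\]
The bracket equals $\cosh\delta$, so the roots are $\la^{\alpha\pm1}$. Both are below $1-k$, because
\[
(1-k-\la^{\alpha-1})\sinh\alpha\delta=\tfrac12e^\delta(e^{-\delta}-e^{-\alpha\delta})^2>0 .
\]
Let $\theta_j=U^j\theta$ and $x_j=\la^{\alpha-1+2\alpha\theta_j}$. These numbers lie between the roots. By (\ref{gap}), $n_j=\alpha+\alpha(\theta_{j+1}-\theta_j)$. Hence
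\[
R_{n_j}(x_j)=\la^{2\alpha(\theta_{j+1}-\theta_j)}R_\alpha(x_j)\leq x_{j+1},
\]
and Lemma \ref{lem:R} proves (i).

\smallskip\noindent{\em Step 2: Monotonicity.}
Fix $N$ and use the words of (A2). Let $R_w$ be the composition of the maps $R_n$ along $w$, so that $R_{uv}=R_v\circ R_u$. Put
\[
I_w=\{x\in\mathbb R:R_w(x)\leq x\},\qquad E_w=E(\beta_w).
\]
Then $I_w\neq\emptyset$ if and only if $E\geq E_w$. Indeed, a point of $I_w$ gives a periodic sequence as in Lemma \ref{lem:R}(b). Conversely, the limit orbit in the proof of that lemma is periodic when the gaps are.

We claim that $I_u\subset I_{uv}\subset I_v$ for every pair. For the first pair $I_u\subset I_v$, since $R_N\geq R_{N+1}$. Suppose that $I_u\subset I_v$ for some pair. If $x\in I_u$, then $R_v(R_u(x))\leq R_v(x)\leq x$. If $x\notin I_v$, then $R_u(x)>x$, and so $R_v(R_u(x))\geq R_v(x)>x$. This proves the claim for this pair, and the induction hypothesis for its two descendants.

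Let $\beta\in[\beta_v,\beta_u]$. At $E=E_u$, a point of $I_u\subset I_v$ gives a sequence as in Lemma \ref{lem:R}(b) for any concatenation of $u$ and $v$. So $E(\beta)\leq E_u$. If $1<E<E_v$, both $I_u$ and $I_v$ are empty. For $w=u,v$, the function $R_w(x)-x$ is then continuous with values in $(0,\infty]$. It is infinite for $x\geq1-k$ and tends to infinity as $x\to-\infty$. So it has a positive lower bound, and no orbit stays finite. Hence
\[
E_v\leq E(\beta)\leq E_u .
\]
By (A2), $E(\beta)$ is nondecreasing. It is the supremum of the norms of the finite sections of $J$, so it is lower semicontinuous by (A1). Therefore it is left-continuous.

\smallskip\noindent{\em Step 3: The jumps.}
Let $M_w$ be the product of the matrices in (\ref{M}) along $w$, so that $M_{uv}=M_vM_u$. Then $\Delta_w(E)=\tr M_w$ is the polynomial in (A3). In particular $\Delta_w(E_w)=2$, and $\Delta_w$ is increasing on $[E_w,\infty)$. We have $M_{N+1}=\operatorname{diag}(\la,\la^{-1})M_N$, and the off-diagonal entries of $M_N$ have product $-E^2$. So the commutator of $M_N$ and $M_{N+1}$ has trace $2+E^2(\la-\la^{-1})^2$. By (A4), every pair satisfies
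\begin{equation}\label{fricke}
\Delta_u^2+\Delta_v^2+\Delta_{uv}^2-\Delta_u\Delta_v\Delta_{uv}-4=\gamma^2,\qquad\gamma=\gamma(E)=2E\sinh\delta .
\end{equation}

Fix a pair $(u,v)$, and let $E_v^+$ be the right limit of $E(\beta)$ at $\beta_v$. The pairs $(uv^m,v)$ belong to the tree, and $E_{uv^m}\downarrow E_v^+$. Evaluate $d=\Delta_v$ and $\tau_i=\Delta_{uv^i}$ at $E=E_{uv^m}$. By the Cayley--Hamilton theorem and (\ref{fricke}),
\[
\tau_{i+1}+\tau_{i-1}=d\tau_i,\qquad d\geq2,\qquad\tau_m=2,\qquad\tau_{m+1}\geq2,\qquad(\tau_{m+1}-d)^2=\gamma^2 .
\]
As $m\to\infty$, the numbers $d$, $\gamma$, $\tau_0$ and $\tau_1$ converge.

Suppose that $d\to2$. Then $\tau_{m+1}=d+\gamma$ and $\tau_{m-1}=d-\gamma$ for large $m$. So $\tau_{m-i}\to2-i\gamma(E_v^+)$ for each fixed $i$. Fix $i$ such that this limit is negative. Since
\[
\tau_{j-1}-\tau_j=\tau_j-\tau_{j+1}+(d-2)\tau_j,
\]
downward induction gives $\tau_j<0$ and $\tau_j-\tau_{j+1}\leq-\gamma/2$ for all $0\leq j\leq m-i$, when $m$ is large. Thus $\tau_0\to-\infty$, a contradiction.

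So $d=2\cosh\ell$ with $\ell$ tending to a positive limit. The recursion gives
\[
\tau_{m+1}-e^\ell\tau_m=e^{-m\ell}(\tau_1-e^\ell\tau_0)\to0 .
\]
Hence $\gamma^2=(2e^\ell-d)^2=d^2-4$ in the limit, that is,
\begin{equation}\label{jump}
\Delta_v(E_v^+)=\sqrt{4+\gamma(E_v^+)^2}.
\end{equation}
In particular $E_v^+>E_v$. Every rational number in $[\frac1{N+1},\frac1N)$ is $\beta_v$ for some pair. So $E(\beta)$ jumps at every rational number and is strictly increasing.

For (iii) we use the pair $(N-1,N)$, for which $\Delta_v=2(E\sinh N\delta-\cosh N\delta)$. With $k=1/E_v^+$, (\ref{jump}) becomes
\[
(\sinh N\delta-k\cosh N\delta)^2=k^2+\sinh^2\delta,
\]
or equivalently $(\cosh N\delta-k\sinh N\delta)^2=\cosh^2\delta$. Since $k<1$, this gives $k=\kappa_N^+$.

\smallskip\noindent{\em Step 4: A lower bound on the jumps.}
Fix a pair and take $E=E_{uv}<E_u$. Then $I_u$ is empty, but $R_u$ is finite on $I_{uv}\neq\emptyset$. So $R_u$ is finite exactly on a half-line $(-\infty,\bar x)$. There it is the fractional linear map of $M_u=(m_{il})$. Its denominator $Q(x)=m_{21}x+m_{22}$ is the product of the factors in (\ref{L}). Hence $Q$ is positive on the half-line and tends to $0$ at $\bar x$. So $m_{21}<0$, and $Q$ takes the value $1$ on the half-line. From $\det M_u=1$ we obtain
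\[
R_u(x)-x=\frac{Q(x)+Q(x)^{-1}-\Delta_u}{|m_{21}|}.
\]
As $I_u$ is empty, $\Delta_u<2$. Since $\Delta_{uv}=2$, (\ref{fricke}) gives $|\Delta_v-\Delta_u|=\gamma$. Therefore
\[
\Delta_v(E_{uv})-2\leq\gamma(E_{uv}).
\]
By (A3), $(\Delta_v(E)-2)/(E-E_v)$ is positive and nondecreasing for $E>E_v$. Also $E_v<E_v^+\leq E_{uv}$, and all three lie in $[1,1/\kappa_N]$. With (\ref{jump}) we conclude that
\begin{equation}\label{porous}
\frac{E_v^+-E_v}{E_{uv}-E_v}\geq\frac{\Delta_v(E_v^+)-2}{\Delta_v(E_{uv})-2}\geq c_0\equiv\frac{\sqrt{4+\gamma(1)^2}-2}{\gamma(1/\kappa_N)}>0 .
\end{equation}

\smallskip\noindent{\em Step 5: Irrational positions.}
Let $\beta$ be irrational. Both endpoints of the nested intervals of (A2) that contain $\beta$ change infinitely often. So there are infinitely many pairs, with distinct $\beta_v$, such that $\beta_v<\beta<\beta_{uv}$. Their jumps $E_v^+-E_v$ are summable. By (\ref{porous}), $E_{uv}-E_v\to0$ along these pairs. Thus $E(\cdot)$ is continuous at $\beta$, which completes (ii).

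Moreover, the range of $E(\cdot)$ misses the interval $(E_v,E_v^+)$. By (\ref{porous}), this interval fills at least a fraction $c_0$ of $[E_v,E(\beta)]$, whose length tends to zero. So $E(\beta)$ is not a density point of the range. The range of a monotone function is a Borel set, and only countably many of its points come from rational $\beta$. By the Lebesgue density theorem it is a null set, and so is the range of $k_c$. The measure of the range of a monotone function on an interval is its total change minus the sum of its jumps. This proves (iv). \eop

\medskip\noindent{\em Proof of Corollary \ref{cor:unequal}}.
Let $J^=$ be the matrix for equal ends. Each finite section of $J$ is diagonally similar to that of $J^=$. Since the entries are nonnegative, $\rho(J)\geq\|J^=\|$. On the other hand, $\rho(J)$ is at most the numerical radius of $J$. For a nonnegative matrix this is the norm of its symmetric part. Since $(\la_1^n+\la_2^n)/2=e^{-n\delta}\cosh n\nu$, that part is entrywise at most $\cosh(\lceil1/\beta\rceil\nu)J^=$. \eop

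\medskip\noindent{\em Proof of Theorem \ref{thm:jump}}.
As long as $y$ takes values in $Y$, the equation $y=J^-(DV-f(y))$ is the following linear equation for $\omega=y-\bar y$:
\begin{equation}\label{lin}
(I-kJ^-)\omega=F\equiv(DV-f(\bar y))(J^-1-\kappa_N).
\end{equation}
For $\beta=1/N$ it is solved by $\omega=0$. For slightly larger $\beta$ the gaps are $N$ and $N-1$. Each gap $N$ moves the phase by $N\beta-1$, so the least distance between short gaps tends to infinity as $\beta\downarrow1/N$.

First consider a chain with a single short gap. Put $c=\frac12\coth N\delta$ and $c'=1/(2\sinh N\delta)$. Since $k<\kappa_N$, there is a unique $z\in(0,1)$ with $k(2c+c'(z+z^{-1}))=1$. Away from the short gap, a decaying solution is multiplied by $-z$ at each step outward. Inserting this into the equations at the two ends of the gap gives a $2\times2$ system. Its eigenvectors are $(1,\pm1)$, with eigenvalues
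\[
m_\pm=1-k(c+c'z)-\tfrac12k\kappa_{N-1}^{\pm1}
=\tfrac12\Big(1+\sqrt{(1-k/\kappa_N)(1-k\kappa_N)}-k\kappa_{N-1}^{\pm1}\Big).
\]
We have $2m_+\geq1-\kappa_N\kappa_{N-1}>0$. The eigenvalue $m_-$ can vanish for $k>0$ only at
\[
k=\frac{2\kappa_{N-1}^{-1}-\kappa_N-\kappa_N^{-1}}{\kappa_{N-1}^{-2}-1}=\kappa_N^+ .
\]
So the homogeneous equation has no nonzero decaying solution. The decaying solution of (\ref{lin}) on this chain satisfies
\[
\sup|\omega|=(DV-f(\bar y))\frac{\kappa_N-\kappa_{N-1}}{2m_+}\leq DV\,\frac{\kappa_N-\kappa_{N-1}}{1-\kappa_N\kappa_{N-1}}=DV\kappa_1=V .
\]

Now write $I-kJ^-=P+W$, where $P\omega=\omega-k(2c\,\omega-c'\omega\circ U-c'\omega\circ U^{-1})$. Since $2k(c+c')=k/\kappa_N<1$, the inverse of $P$ is a convolution along the orbits with a fixed, exponentially decaying kernel. The operator $W$ consists of identical $2\times2$ blocks at the ends of the short gaps, and $F$ is supported on these ends. We look for $\omega=P^{-1}\psi$ with $\psi$ supported there, so that $(I+WP^{-1})\psi=F$. On such functions, $I+WP^{-1}$ is block diagonal up to an error whose norm tends to zero as $\beta\downarrow1/N$. Its block is that of the chain with a single short gap. It is invertible, because a null vector would give a nonzero decaying homogeneous solution. So (\ref{lin}) has a solution that differs by $o(1)$, uniformly, from a sum of widely separated copies of the single-gap solution. It is right-continuous, since all operators used preserve this property.

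Thus $\sup|\omega|\leq V+o(1)$, and $y$ takes values in $Y$ for $\beta$ near $1/N$. The sticking condition follows from (\ref{stick}) with $n\leq N$. Finally $k<k_c(1/N)$, while $k>\kappa_N^+\geq k_c(\beta)$ for $\beta>1/N$. Corollary \ref{cor:kc} completes the proof. \eop

\section*{Appendix D. Proof of Theorem \ref{thm:volume}}

Fix $\ep>0$ and put
\[
\chi(t)=\ln\Big(\la_1\la_2\frac{1+k(t)}{1-k(t)}\Big)-\ep,\qquad\Psi(T)=\int_0^T\chi(t)\,dt,
\]
with $\Psi(T)=0$ for $T<0$. It suffices to show that $\liminf\Psi(T)/T\leq0$.

At each time $t$, (\ref{model}) maps $(\tilde a,\tilde b)$ to $(\la_1(\tilde a+\tilde y),\la_2(\tilde b+\tilde y))$, where $\tilde y$ is a function of $\tilde a+\tilde b$. Apart from the factors $\la_i$, this map preserves the difference of the coordinates. It transforms their sum with derivative $1$ during sticking, and with derivative $-(1+\tilde k)/(1-\tilde k)$ during slipping, where $\tilde k=-f'(|y+\tilde y|)$. Since the motion is regular, there is $\ep_0>0$ such that, for every $t$, the map is $C^1$ and injective on $[-\ep_0,\ep_0]^2$, with Jacobian determinant at least $e^{\chi(t)}$ in absolute value. By stability, there is $\eta\in(0,\ep_0)$ such that initial differences of size at most $\eta$ never exceed $\ep_0$.

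Let $\mathcal T\subset[0,\infty)$ be a finite set that contains $t-\beta$ and $t-(1-\beta)$ whenever it contains $t$ and these times are nonnegative. The waves on $\mathcal T$ are determined by
\[
d=\#(\mathcal T\cap[0,\beta))+\#(\mathcal T\cap[0,1-\beta))
\]
initial values. Every vector of differences in $[-\eta,\eta]^d$ is realized by an initial perturbation of size at most $\eta$. We go through $\mathcal T$ in increasing order. At each $t$ we replace the coordinates $\tilde a(t),\tilde b(t)$ by $\tilde a(t+\beta),\tilde b(t+1-\beta)$. The composition is an injective map of $[-\eta,\eta]^d$ into $[-\ep_0,\ep_0]^d$. Comparing volumes gives
\begin{equation}\label{vol}
\sum_{t\in\mathcal T}\chi(t)\leq d\,\ln(\ep_0/\eta).
\end{equation}

If $\beta=p/q$, take $\mathcal T=(t_0+q^{-1}\mathbb Z)\cap[0,T)$ with $T\geq1$, for which $d=q$. Integrating (\ref{vol}) over $t_0\in[0,1/q)$ gives $\Psi(T)\leq\ln(\ep_0/\eta)$, as required.

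If $\beta$ is irrational, take the set (\ref{cone}). Its points are distinct for distinct $(m,l)$, and $d\leq T/\beta+T/(1-\beta)+2$. Integrating (\ref{vol}) over $T\in[0,T_1]$ gives
\[
\sum_{m,l\geq0}\Psi(T_1-m\beta-l(1-\beta))\leq C\,T_1^2\qquad(T_1\geq1).
\]
If $\liminf\Psi(T)/T>0$, then $\Psi(T)\geq c_1T-c_2$ for all $T\geq0$, with $c_1>0$. The left-hand side would then grow at least like a positive multiple of $T_1^3$, which is impossible. \eop

\begin{thebibliography}{99}

\bibitem{bbl} Band, R., Beckus, S., Loewy, R., 2026. Complete hierarchical structure of the spectral bands in the Kohmoto model. arXiv:2607.06361.

\bibitem{bbt} Beckus, S., Bellissard, J., Thomas, Y., 2024. Spectral regularity and defects for the Kohmoto model. arXiv:2410.17722.

\bibitem{beigi} Beigi, H., Conneely, G., 2026. Learned bow control on a measured bowed-string model: Two minimum bow forces and the imitation of a steady-state tabulation. arXiv:2609.14990.

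\bibitem{bit} Bellissard, J., Iochum, B., Testard, D., 1991. Continuity properties of the electronic spectrum of 1D quasicrystals. Communications in Mathematical Physics 141, 353--380.

\bibitem{blrs} Berstel, J., Lauve, A., Reutenauer, C., Saliola, F., 2008. Combinatorics on Words: Christoffel Words and Repetitions in Words. American Mathematical Society.

\bibitem{friedlander} Friedlander, F.~G., 1953. On the oscillations of a bowed string. Proceedings of the Cambridge Philosophical Society 49, 516--530.

\bibitem{helmholtz} Helmholtz, H., 1863. Die Lehre von den Tonempfindungen. Vieweg.

\bibitem{keller} Keller, J.~B., 1953. Bowing of violin strings. Communications on Pure and Applied Mathematics 6, 483--495.

\bibitem{kkt} Kohmoto, M., Kadanoff, L.~P., Tang, C., 1983. Localization problem in one dimension: Mapping and escape. Physical Review Letters 50, 1870--1872.

\bibitem{lothaire} Lothaire, M., 2002. Algebraic Combinatorics on Words, Chapter 2. Cambridge University Press.

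\bibitem{msw1981} McIntyre, M.~E., Schumacher, R.~T., Woodhouse, J., 1981. Aperiodicity in bowed-string motion. Acustica 49, 13--32.

\bibitem{mw1979} McIntyre, M.~E., Woodhouse, J., 1979. On the fundamentals of bowed-string dynamics. Acustica 43, 93--108.

\bibitem{raman} Raman, C.~V., 1918. On the mechanical theory of the vibrations of bowed strings and of musical instruments of the violin family. Bulletin of the Indian Association for the Cultivation of Science 15, 1--158.

\bibitem{schelleng} Schelleng, J.~C., 1973. The bowed string and the player. Journal of the Acoustical Society of America 53, 26--41.

\bibitem{teschl} Teschl, G., 2000. Jacobi Operators and Completely Integrable Nonlinear Lattices. American Mathematical Society.

\bibitem{walstijn} van Walstijn, M., Chatziioannou, V., Lampis, A., Matusiak, E., 2026. A thermal elasto-plastic friction model for bowed-string simulation. Acta Acustica 10, 47.

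\bibitem{wc1991} Weinreich, G., Causs\'e, R., 1991. Elementary stability considerations for bowed-string motion. Journal of the Acoustical Society of America 89, 887--895.

\bibitem{woodhouse1994} Woodhouse, J., 1994. On the stability of bowed string motion. Acustica 80, 58--72.

\bibitem{wg2004} Woodhouse, J., Galluzzo, P.~M., 2004. The bowed string as we know it today. Acta Acustica united with Acustica 90, 579--589.

\end{thebibliography}

\end{document}
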